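\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries The sharp one-sided H\"older condition for uniqueness in nonautonomous pressureless gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-dimensional pressureless gas dynamics with time-dependent transport and damping, for a locally finite initial density and a bounded initial velocity. Weak solutions are known to be unique under the one-sided Lipschitz condition of Oleinik and the initial continuity of the energy. We replace the Oleinik condition by
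$$
\big(u(y,t)-u(x,t)\big)_+^p\le\lambda(t)(y-x)\quad(x<y),\qquad\lambda\in L^1_{\loc},
$$
and prove that uniqueness holds for all data if and only if $p\le3$. The threshold is thus the Onsager exponent $1/3$, and the endpoint lies on the side of uniqueness. For $p\le3$, every weak solution with this property satisfies the Oleinik inequality with the optimal constant. The endpoint is reached through the hypoellipticity of the Kolmogorov operator. For every $p>3$, we construct solutions with this property in which a point mass at rest disintegrates.
\end{abstract}

\section{Introduction}

The pressureless gas system describes matter that moves freely until it collides. Its density may concentrate in finite time, so solutions are sought among measures. The conservation laws allow a concentration to break up again, and an admissibility condition is needed to select the sticky dynamics. The usual condition limits how fast the velocity may increase in space. In this paper we determine how far that limitation can be relaxed in a natural scale of H\"older conditions.

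We study the Cauchy problem
\begin{equation}\label{NA}
\begin{cases}
\partial_t\rho+\alpha(t)\,\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\alpha(t)\,\partial_x(\rho u^2)=-\sigma(t)\rho u,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
on $\R\times[0,T)$. The coefficients $\alpha>0$ and $\sigma\ge0$ are continuous on $[0,\infty)$, the density $\rho_0$ is a nonnegative locally finite Radon measure, and $u_0\in L^\infty(d\rho_0)$. We put
$$
S(t):=\int_0^t\sigma(s)\,ds,\qquad A(t):=\int_0^t\alpha(s)e^{-S(s)}\,ds .
$$
A weak solution is called an \emph{entropy solution} if it satisfies two conditions. The \emph{Oleinik condition} is
\begin{equation}\label{Ol}
u(y,t)-u(x,t)\le\frac{e^{-S(t)}}{A(t)}\,(y-x)\qquad(x<y),
\end{equation}
and the \emph{energy condition} is the weak-$*$ convergence of $u(\cdot,t)^2\rho_t$ to $u_0^2\rho_0$ as $t\to0^+$. Inequalities such as \eqref{Ol} are always required for almost every $t$ and for $x,y$ outside a $\rho_t$-null set.

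For $\alpha\equiv1$ and $\sigma\equiv0$, sticky solutions were constructed by E, Rykov, and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}. Bouchut \cite{Bo} introduced entropy inequalities for the system, which do not suffice for uniqueness. Bouchut and James \cite{BJ} developed a theory of duality solutions with one-sided Lipschitz velocities. Existence and uniqueness of entropy solutions for the data above is the theorem of Huang and Wang \cite{HW}. De~la~cruz, Mondal, and Neves \cite{DMN} gave a new proof of uniqueness, valid on finite time strips, and extended the theorem to \eqref{NA}. Their paper is our starting point. Hynd and Kim \cite{HK} proved uniqueness under the Oleinik condition and an energy bound for square-integrable velocities, when $\rho_0$ is a probability measure with finite second moment. Nonlinear velocity laws are treated in \cite{CHT}, and the relation with gradient flows in \cite{NS,CG}.

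The uniqueness theorems of \cite{HW,DMN,HK,CHT} all assume a one-sided \emph{Lipschitz} bound, which makes characteristics unique forward in time. For $p\in[1,\infty)$, we consider instead the condition
\begin{equation}\label{Op}
\big(u(y,t)-u(x,t)\big)_+^p\le\lambda(t)\,(y-x)\quad(x<y),\qquad\text{for some }\lambda\in L^1_{\loc}((0,T)).\tag{$O_p$}
\end{equation}
This is a one-sided H\"older condition with exponent $1/p$. It follows from \eqref{Ol}, it becomes weaker as $p$ grows, and it places no restriction on the growth of $\lambda$ as $t\to0^+$. For $p>1$ it does not by itself give uniqueness of characteristics. The integrability of $\lambda$ is critical. Indeed, $\int\lambda\,dt$ is invariant under the scaling $(x,t)\mapsto(cx,ct)$, and a point mass that splits into two free particles at time $s$ forces $\lambda(t)\ge c/(t-s)$. Our main result is the following.

\begin{theorem}[Main theorem]\label{main}
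Let $\alpha,\sigma\in C([0,\infty))$ with $\alpha>0$ and $\sigma\ge0$, let $T\in(0,\infty]$, and let $p\in[1,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item If $p\le3$, every weak solution of \eqref{NA} on $[0,T)$ that satisfies \eqref{Op} satisfies the Oleinik condition \eqref{Ol}.
\item If $p\le3$, then for every nonnegative locally finite Radon measure $\rho_0$ and every $u_0\in L^\infty(d\rho_0)$, problem \eqref{NA} has a weak solution on $[0,T)$ that satisfies \eqref{Op} and the energy condition. Its density and momentum are unique at every time, and they are those of the entropy solution.
\item If $p>3$, there are infinitely many weak solutions on $[0,T)$ with $\rho_0=\delta_0$ and $u_0=0$ that satisfy \eqref{Op} and the energy condition. The same is true for suitable data $\rho_0,u_0\in C_c^\infty(\R)$.
\end{enumerate}
\end{theorem}

Part (ii) extends the uniqueness statement of \cite[Theorem~1.1]{DMN}, for the same coefficients and data, to the weakest condition of the family \eqref{Op} for which it is true. To our knowledge, the theorem is new also for the homogeneous system. It has the following consequence when the exponents in space and time are chosen independently.

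\begin{corollary}\label{mixed}
Let $\beta\in(0,1]$ and $q\in[1,\infty]$, with $\beta\ge1/3$ or $q\le3$. The energy condition and the condition
\begin{equation}\label{Hq}
u(y,t)-u(x,t)\le K(t)(y-x)^\beta\quad(x<y),\qquad\text{for some }K\in L^q_{\loc}((0,T)),
\end{equation}
select exactly one weak solution for all data if and only if $q\beta\ge1$.
\end{corollary}

For $\beta<1/3$, uniqueness fails whenever $q\beta\le1$, by Theorem~\ref{main}(iii). We do not settle the remaining range $\beta<1/3$, $q\beta>1$. As in \cite{HW,DMN}, all velocities are bounded on finite strips, so our theorem does not contain that of \cite{HK}.

The exponent $1/3$ is familiar from Onsager's conjecture for incompressible flow \cite{CET,Is} and from its counterparts for conservation laws \cite{BGSTW,ADSW}. Those works concern the conservation of energy or entropy under two-sided regularity assumptions. In our setting the density is an arbitrary measure, the velocity may have shocks, and the conclusion is uniqueness. The proof has three ingredients.

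The first is an estimate of the entropy production in mass coordinates. Under $(O_3)$ it yields a kinetic equation of the type introduced by Lions, Perthame, and Tadmor \cite{LPT}, with a defect measure whose positive part is absolutely continuous with respect to the mass.

The second is a blow-up argument that removes this positive part. At a point of entropy creation, a tangent measure would solve the Kolmogorov equation. It would then be smooth by H\"ormander's theorem \cite{Ho}, which is incompatible with $(O_3)$. The use of regularity for tangent measures of solutions of a linear equation is in the spirit of De~Philippis and Rindler \cite{DPR}. A doubling of variables in the manner of Kruzhkov \cite{Kr} then gives \eqref{Ol}.

The third is a recursive construction with finitely many particles. A splitting with relative velocity $1$ is imitated by a sequence of rounds of splittings, separated by sticky collisions. The relative velocities in a round are at most of order $\Delta$, and about $\Delta^{-2}$ rounds have this size. A round contributes about $\Delta^{p-1}$ to $\int\lambda\,dt$, so the substitution can be repeated indefinitely when $p>3$. As in convex integration \cite{DLS}, motion on small scales produces an effective pressure, although here every approximation is an exact weak solution.

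Section~\ref{prelim} recalls the results of \cite{DMN} that we need and reduces the problem to the homogeneous system. Section~\ref{lagr} describes arbitrary weak solutions in mass coordinates, and Section~\ref{production} proves the entropy inequalities. Parts (i) and (ii) of Theorem~\ref{main} are obtained in Section~\ref{uniq}. Section~\ref{nonuniq} contains the construction for $p>3$, and Section~\ref{examples} deduces part (iii) and Corollary~\ref{mixed}.

\section{Preliminaries}\label{prelim}

We use the notion of solution of \cite[Definition~3.1]{DMN}. Weak-$*$ convergence refers to test functions in $C_c(\R)$.

\begin{definition}[Weak solution]
A weak solution of \eqref{NA} on $[0,T)$ consists of nonnegative Radon measures $\rho_t$ and functions $u(\cdot,t)\in L^\infty(d\rho_t)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The measures $\rho_t$ and $u(\cdot,t)\rho_t$ are weak-$*$ continuous on $[0,T)$, with values $\rho_0$ and $u_0\rho_0$ at $t=0$.
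\item The norm $\|u(\cdot,t)\|_{L^\infty(d\rho_t)}$ is bounded on compact subsets of $[0,T)$.
\item The two equations hold in $\mathcal D'(\R\times(0,T))$.
\end{enumerate}
\end{definition}

The velocity may be taken jointly Borel \cite[Lemma~3.4]{DMN}. Our reading of \eqref{Ol} outside null sets is equivalent to the one used there \cite[Lemma~4.2]{DMN}. The homogeneous system is
\begin{equation}\label{H}
\partial_t\rho+\partial_x(\rho u)=0,\qquad\partial_t(\rho u)+\partial_x(\rho u^2)=0,
\end{equation}
and for it the constant in \eqref{Ol} is $1/t$. We write $A(\infty):=\lim_{t\to\infty}A(t)$.

\begin{theorem}[De la cruz, Mondal, and Neves]\label{known}
Let $T\in(0,\infty]$.
\begin{enumerate}[label=(\roman*)]
\item The substitution $\tilde\rho_{A(t)}=\rho_t$, $\tilde u(\cdot,A(t))=e^{S(t)}u(\cdot,t)$ is a bijection between the weak solutions of \eqref{NA} on $[0,T)$ and those of \eqref{H} on $[0,A(T))$ with the same data. It preserves each of the Oleinik and energy conditions in both directions.
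\item For all data as in Theorem~\ref{main}(ii), problem \eqref{NA} has an entropy solution on $[0,T)$, whose density and momentum are unique at every time.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem~3.11, Proposition~4.3, Lemma~4.4]{DMN}, and part (ii) is \cite[Theorems~5.2 and~5.11]{DMN}.

\begin{lemma}\label{reduction}
The substitution of Theorem~\ref{known} preserves \eqref{Op} and \eqref{Hq} in both directions. For a weak solution, \eqref{Ol} implies $(O_1)$, and $(O_p)$ implies $(O_{p'})$ for $p'>p$.
\end{lemma}

\begin{proof}
The map $A$ is a $C^1$ diffeomorphism of $(0,T)$ onto $(0,A(T))$, and $e^{\pm S}$ is locally bounded. The function $e^{-S}/A$ is continuous on $(0,T)$. If $|u|\le M$ on a strip, the last assertion follows there on multiplying $\lambda$ by $(2M)^{p'-p}$.
\end{proof}

\section{Lagrangian description of weak solutions}\label{lagr}

In this section and the next, $(\rho,u)$ is a weak solution of \eqref{H} on a finite strip $[0,T)$, with $\rho\not\equiv0$, $u$ Borel, and $|u|\le M$. Mass coordinates are a standard tool for sticky solutions \cite{BG,NS,DMN}. We need them without any admissibility condition, and we obtain them from the convex potential of a divergence-free nonnegative tensor, compare \cite{Se}.

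\begin{lemma}\label{coordinates}
There are an open interval $I$, a set $G\subset(0,T)$ of full measure, and a Borel function $Y:I\times(0,T)\to\R$, nondecreasing in $\ell\in I$ and $M$-Lipschitz in $t$, with the following properties. Put $Y_t:=Y(\cdot,t)$ and $V_t:=u(Y_t,t)$.
\begin{enumerate}[label=(\roman*)]
\item $(Y_t)_\#d\ell=\rho_t$ for $t\in G$, and $\partial_tY=V$ almost everywhere.
\item Let $t<s$ belong to $G$, let $\chi\in C_c(\R)$, and let $\psi:\R\to\R$ have compact support and satisfy $\psi(y)-\psi(x)\le\int_x^y\chi$ for all $x<y$. Then
\begin{equation}\label{key}
\int_I\psi(Y_s)(V_s-V_t)\,d\ell\le B_\chi(t,s):=\int_t^s\!\!\int_I\chi(Y_r)V_r(V_r-V_t)\,d\ell\,dr .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1. The convex potential.}
By \eqref{H} and the Poincar\'e lemma, there is a distribution $U$ on $\R\times(0,T)$ with
$$
\partial_x^2U=\rho,\qquad\partial_x\partial_tU=-\rho u,\qquad\partial_t^2U=\rho u^2 .
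$$
Its Hessian is nonnegative, so $U$ is a convex function. Let $m$ be its left derivative in $x$, and let $q:=-\partial_tU$. By Fubini's theorem and a countable dense set of test functions, there is a set $G$ of full measure with the following properties. For $t\in G$, the function $U$ is differentiable at $(x,t)$ for almost every $x$, and $\partial_xm(\cdot,t)=\rho_t$, $\partial_xq(\cdot,t)=u\rho_t$. For $t,s\in G$ and $\chi\in C_c(\R)$,
\begin{equation}\label{qt}
\int_\R\chi\,\big(q(\cdot,t)-q(\cdot,s)\big)\,dx=\int_t^s\!\!\int_\R\chi u^2\,d\rho_r\,dr .
\end{equation}
We take $q(\cdot,t)$ left-continuous. The asymptotic slopes of a finite convex function along parallel lines coincide, so $I:=(\inf_xm(x,t),\sup_xm(x,t))$ does not depend on $t$. For $\ell\in I$, define
$$
Y(\ell,t):=\inf\{x:m(x,t)>\ell\},\qquad W(\ell,t):=\max_x\big(\ell x-U(x,t)\big).
$$
The maximum is attained at $Y(\ell,t)$, and $Y$ is the right derivative of $W$ in $\ell$. Moreover, $Y(\ell,t)<x$ if and only if $\ell<m(x,t)$. Hence $(Y_t)_\#d\ell=\rho_t$ for $t\in G$, and $V_t$ has a primitive $Q_t$ on the closure of $I$ such that $Q_t(m(x,t))=q(x,t)$ for every $x$.

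\medskip\noindent\textit{Step 2. Monotonicity of $Q$.}
Let $t\in G$, $\ell\in I$, and $x=Y(\ell,t)$. The two vectors $(m(x\pm,t),-q(x\pm,t))$ are limits of gradients of $U$, hence subgradients at $(x,t)$. The interval $[m(x-,t),m(x+,t)]$ contains $\ell$, and $Q_t$ is affine on it. Therefore $(\ell,-Q_t(\ell))$ is also a subgradient, which gives
$$
W(\ell,s)\le W(\ell,t)+(s-t)Q_t(\ell)\qquad\text{for all }s\in(0,T).
$$
The function $W(\ell,\cdot)$ is concave, since $U$ is jointly convex. It follows that $Q_s\le Q_t$ for $t<s$ in $G$, and that $W(\ell,s)-W(\ell,t)=\int_t^sQ_r(\ell)\,dr$ for all $t,s$. Differentiation in $\ell$ gives $Y_s-Y_t=\int_t^sV_r\,dr$ almost everywhere on $I$. This proves (i) and, by right continuity in $\ell$, the Lipschitz bound.

\medskip\noindent\textit{Step 3. Proof of (ii).}
Put $P(x):=(Q_t-Q_s)(m(x,s))\ge0$. Its derivative is the image of $(V_t-V_s)\,d\ell$ under $Y_s$. If $\psi$ is Lipschitz, then
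$$
\int_I\psi(Y_s)(V_s-V_t)\,d\ell=\int_\R\psi'P\,dx\le\int_\R\chi P\,dx .
$$
The resulting inequality extends to general $\psi$ by bounded pointwise convergence. For this, interpolate the nonincreasing function $\psi-\int_{-\infty}^x\chi$ linearly on increasing finite sets whose union contains its jumps and is dense in a large interval. Finally, by (i),
\begin{align*}
\int_\R\chi\,\big(Q_t(m(\cdot,s))-q(\cdot,t)\big)\,dx
&=\int_IV_t\int_\R\chi(x)\big(\mathbf 1_{\{Y_s<x\}}-\mathbf 1_{\{Y_t<x\}}\big)\,dx\,d\ell\\
&=-\int_t^s\!\!\int_I\chi(Y_r)V_rV_t\,d\ell\,dr .
\end{align*}
Adding \eqref{qt}, we obtain $\int\chi P\,dx=B_\chi(t,s)$.
\end{proof}

\section{Entropy production}\label{production}

We now assume $(O_3)$. We abbreviate $\int_0^T\int_I\cdots\,d\ell\,dt$ by $\iint$. The coordinates $\ell$ whose trajectories meet a given compact set form a bounded set, so all the integrals below are over bounded domains. Define a Radon measure $f$ in the variables $(x,t,\xi)$ by
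$$
\int\phi\,df:=\iint\phi(Y_t,t,V_t).
$$
A \emph{test function} is a smooth $\phi(x,t,\xi)$ that vanishes for $(x,t)$ outside a compact subset of $\R\times(0,T)$. Its entropy production is
$$
\mathcal E(\phi):=-\int(\partial_t\phi+\xi\,\partial_x\phi)\,df .
$$
By \eqref{H}, $\mathcal E(\phi)=0$ when $\phi$ is affine in $\xi$. The aim of this section is to prove that
\begin{equation}\label{entropy}
\mathcal E(\phi)\le0\qquad\text{for every test function $\phi$ that is convex in $\xi$.}
\end{equation}
For $\phi=\varphi(x,t)g(\xi)$, these are the inequalities of \cite{Bo}.

\subsection{Kinetic formulation}

Fix $\chi\in C_c^\infty(\R\times(0,T))$ with $0\le\chi\le1$, and for small $h>0$ put
$$
D(h):=\iint\chi(Y_t,t)\,(V_t-V_{t-h})^2 .
$$
In this subsection, $C$ depends only on $\chi$, $\lambda$, and the solution.

\begin{lemma}\label{increments}
Let $\Gamma$ be a test function with $0\le\partial_\xi\Gamma\le K\chi$, and let $\eta>0$. Then, as $h\to0^+$,
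\begin{equation}\label{inc}
\begin{split}
\iint\Gamma(Y_t,t,V_t)(V_t-V_{t-h})\le{}&\frac{K\eta}{2h}\int_0^hD(r)\,dr+CK\eta h+o(h)\\
&+\Big(\frac h\eta\Big)^{1/2}\iint\lambda^{1/2}\,\Gamma^h\,|V_t-V_{t-h}|,
\end{split}
\end{equation}
where $\Gamma^h:=\sup\{\partial_\xi\Gamma(Y_t,t,\xi):|\xi-V_t|^2\le h\lambda(t)/\eta\}$. Moreover, $D(h)\le Ch$ for small $h$.
\end{lemma}

\begin{proof}
We have $2V_t(V_t-V_{t-h})=(V_t-V_{t-h})^2+V_t^2-V_{t-h}^2$, and $\chi(Y_t,t)$ is Lipschitz in $t$. A translation in time therefore gives
\begin{equation}\label{D1}
\iint\chi(Y_t,t)V_t(V_t-V_{t-h})=\tfrac12D(h)+O(h).
\end{equation}
Using this with $r\in(0,h)$ in place of $h$, we obtain
\begin{equation}\label{D2}
\int_0^TB_{\chi(\cdot,t)}(t-h,t)\,dt=\tfrac12\int_0^hD(r)\,dr+O(h^2).
\end{equation}

Put $L:=\eta/h$. If $v_+^3\le\lambda r$ with $r>0$, then $v\le Lr+(\lambda/L)^{1/2}$. Fix a time $t$ at which $(O_3)$ holds on a set $E$ of full $\rho_t$-measure, and define
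$$
u^L(x):=\max\Big\{-M,\ \sup_{y\in E,\ y\ge x}\big(u(y,t)-L(y-x)\big)\Big\}.
$$
Then $|u^L|\le M$, the function $u^L(x)-Lx$ is nonincreasing, and
\begin{equation}\label{approx}
0\le u^L-u(\cdot,t)\le(h\lambda(t)/\eta)^{1/2}\qquad\text{on }E.
\end{equation}
Choose $\chi_1\in C_c(\R\times(0,T))$ with $\chi_1\ge|\partial_x\Gamma|$ for $|\xi|\le M$. Summing increments over fine partitions of $[x,y]$, we see that $\psi(x):=\Gamma(x,t,u^L(x))$ satisfies $\psi(y)-\psi(x)\le\int_x^y(KL\chi+\chi_1)(\cdot,t)$.

Apply \eqref{key} between $t-h$ and $t$, replace $u^L$ by $u$ by means of \eqref{approx}, and integrate in $t$. The replacement produces the last term of \eqref{inc}, and the contribution of $KL\chi$ is given by \eqref{D2}. The contribution of $\chi_1$ is $o(h)$, because time translations of $V$ are continuous in $L^1$ on bounded sets. This proves \eqref{inc}.

Now take $\Gamma=\chi\xi$, $K=1$, and $\eta=1/4$. The last term of \eqref{inc} is at most $Ch^{1/2}D(h)^{1/2}\le\frac14D(h)+Ch$. With \eqref{D1}, we find that
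$$
D(h)\le C_1h+\frac1{2h}\int_0^hD(r)\,dr
$$
on some interval $(0,h_0]$. Thus a bound $D(h)\le c+2C_1h$ on this interval implies the same bound with $c/2$ in place of $c$. Since $D$ is bounded, iteration gives $D(h)\le2C_1h$.
\end{proof}

\begin{proposition}[Kinetic formulation]\label{kinetic}
There is a signed Radon measure $\mu$, supported in $\{|\xi|\le M\}$, such that $\mathcal E(\phi)=\int\partial_\xi^2\phi\,d\mu$ for every test function. In particular,
\begin{equation}\label{kin}
\partial_tf+\xi\,\partial_xf=\partial_\xi^2\mu .
\end{equation}
The part of $\mu$ that is singular with respect to $f$ is nonpositive.
\end{proposition}

\begin{proof}
Let $g\in C_c^\infty(\R\times(0,T)\times\R)$, put $\phi(x,t,\xi):=\int_0^\xi(\xi-\zeta)g(x,t,\zeta)\,d\zeta$, and define $\mu(g):=\mathcal E(\phi)$. Suppose that $g\ge0$, and choose $\chi$ equal to $1$ on the projection of its support. By translation invariance and Lemma~\ref{coordinates}(i),
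\begin{align*}
\iint\big[\phi(Y_t,t,V_t)-\phi(Y_t,t,V_{t-h})\big]
&=\iint\big[\phi(Y_t,t,V_t)-\phi(Y_{t+h},t+h,V_t)\big]\\
&=h\,\mathcal E(\phi)+o(h).
\end{align*}
By convexity, the left-hand side is at most $\iint\partial_\xi\phi(Y_t,t,V_t)(V_t-V_{t-h})$. We apply Lemma~\ref{increments} with $\Gamma=\partial_\xi\phi$ and $K=\|g\|_\infty$. The Cauchy--Schwarz inequality, the bound $D(h)\le Ch$, and dominated convergence give
\begin{equation}\label{mubound}
\mu(g)\le C\eta\|g\|_\infty+C\eta^{-1/2}\Big(\int\lambda g^2\,df\Big)^{1/2}\qquad\text{for every }\eta>0.
\end{equation}
The measure $\lambda f$ is locally finite, so $\mu(g)\le C\|g\|_\infty$ for nonnegative $g$ supported in a fixed compact set. For $g$ of arbitrary sign, apply this to $\|g\|_\infty g_0\pm g$, where $g_0$ is a fixed cutoff. It follows that $\mu$ is a Radon measure.

If $g=0$ for $|\xi|\le M$, then $\phi=0$ there and $\mu(g)=0$. Since $\mathcal E$ vanishes on functions affine in $\xi$, the asserted representation follows. Finally, let $F$ be compact with $f(F)=0$. Letting $g$ decrease to $\mathbf 1_F$ in \eqref{mubound}, and then $\eta\to0^+$, gives $\mu(F)\le0$.
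\end{proof}

\subsection{Absence of entropy creation}

It remains to exclude a positive density of $\mu$ with respect to $f$. The scaling that preserves \eqref{kin} also preserves the ratio of the two sides of $(O_3)$, and this allows a blow-up argument.

\begin{proposition}\label{sign}
Under $(O_3)$, the measure $\mu$ is nonpositive. Hence \eqref{entropy} holds.
\end{proposition}

\begin{proof}
The assertion is local, so we restrict $f$ and $\mu$ to a relatively compact open set and regard them as finite measures on $\R^3$. Write $\mu=kf+\mu^s$ with $\mu^s\perp f$. By Proposition~\ref{kinetic}, it suffices to prove that $k\le0$ $f$-almost everywhere.

\medskip\noindent\textit{Step 1. A covering estimate.}
Equip $\R^3$ with the Galilean group law and its dilations,
$$
(x,t,\xi)\circ(x',t',\xi'):=(x+x'+t'\xi,\ t+t',\ \xi+\xi'),\qquad d_r(x,t,\xi):=(r^3x,r^2t,r\xi).
$$
The maps $d_r$ are automorphisms. Put $\B_r(z):=z\circ d_r((-1,1)^3)$. For every finite measure $\pi\ge0$ and every $r>0$,
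\begin{equation}\label{cover}
\int\frac{\pi(\B_{2r}(z))}{f(\B_r(z))}\,df(z)\le C\,\pi(\R^3),
\end{equation}
with an absolute constant $C$. To see this, choose an open neighborhood $\mathcal N$ of $0$ with $\mathcal N^{-1}\circ\mathcal N\subset\B_1(0)$, and cover $\B_2(0)^{-1}$ by $C$ left translates of $\mathcal N$. After a dilation and a translation, each set $\{z:z'\in\B_{2r}(z)\}$ is covered by $C$ sets $E$ such that $E\subset\B_r(z)$ for all $z\in E$. The integral of $1/f(\B_r(z))$ over such a set is at most $1$, and \eqref{cover} follows from Fubini's theorem.

\medskip\noindent\textit{Step 2. Choice of a point.}
Put
$$
N_r(z):=\frac{f(\B_{2r}(z))}{f(\B_r(z))},\qquad R_r(z):=\frac{|\mu-k(z)f|(\B_{2r}(z))}{f(\B_r(z))}.
$$
By \eqref{cover}, $N_r$ is bounded in $L^1(f)$. We claim that $R_r\to0$ in $f$-measure. Given $\eps>0$, choose $k'\in C_c(\R^3)$ with $\|k-k'\|_{L^1(f)}<\eps$, and a compact $f$-null set $F$ with $|\mu^s|(F^c)<\eps$. Let $\pi:=|k-k'|f+\mathbf 1_{F^c}|\mu^s|$. For $z\notin F$ and all sufficiently small $r$,
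$$
R_r(z)\le\frac{\pi(\B_{2r}(z))}{f(\B_r(z))}+\big(|k(z)-k'(z)|+\eps\big)N_r(z).
$$
The first term and the factor in front of $N_r$ have norm $O(\eps)$ in $L^1(f)$. The claim follows from Chebyshev's inequality.

Suppose that $f(\{k>0\})>0$. The time marginal of $f$ is absolutely continuous. By the claim and Fatou's lemma, there are $z_0=(x_0,t_0,\xi_0)$ and $r_n\to0$ such that $k(z_0)>0$, $t_0$ is a Lebesgue point of $\lambda$, $N_{r_n}(z_0)$ is bounded, and $R_{r_n}(z_0)\to0$.

\medskip\noindent\textit{Step 3. Blow-up.}
On $\B_2(0)$, define $f_n(E):=f(z_0\circ d_{r_n}E)/f(\B_{r_n}(z_0))$, and define $\mu_n$ from $\mu$ with the same denominator. These measures satisfy \eqref{kin}, their total variations are bounded, and $\mu_n-k(z_0)f_n\to0$ in total variation. A subsequence of $f_n$ converges weakly-$*$ to a measure $f_\infty\ge0$ with $f_\infty([-1,1]^3)\ge1$ and
$$
\partial_tf_\infty+\xi\,\partial_xf_\infty=k(z_0)\,\partial_\xi^2f_\infty .
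$$
The fields $\partial_\xi$ and $\partial_t+\xi\partial_x$, together with their commutator, span $\R^3$. By H\"ormander's theorem \cite[Theorem~1.1]{Ho}, every distributional solution of this equation is smooth. Hence $f_\infty$ is a positive continuous function on some open box $J_x\times J_t\times J_\xi$.

There is $c>0$ with the following property. For every $d>0$, we can choose nonzero nonnegative $\phi_1,\phi_2\in C_c^\infty(J_x\times J_\xi)$ such that
$$
0<x_2-x_1<d,\qquad\xi_2-\xi_1>c\qquad\text{whenever }(x_i,\xi_i)\in\operatorname{supp}\phi_i .
$$
Let $F_{i,n}$ be the density of the time marginal of $\phi_if_n$. By \eqref{kin}, these functions are bounded in $BV(J_t)$. They therefore converge in $L^1(J_t)$ to the corresponding densities for $f_\infty$, which are positive. For large $n$, both $F_{1,n}$ and $F_{2,n}$ are positive on a set of measure at least $|J_t|/2$. At almost every $t$ in this set, $(O_3)$ gives
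$$
(r_nc)^3\le\lambda(t_0+r_n^2t)\,r_n^3d .
$$
Integrating and letting $n\to\infty$, we obtain $\lambda(t_0)\ge c^3/(2d)$. This is impossible for small $d$.
\end{proof}

\section{Global existence and uniqueness}\label{uniq}

Once the entropy inequalities are available, any one-sided H\"older exponent is enough to recover the Oleinik condition.

\begin{proposition}\label{doubling}
Let $(\rho,u)$ be a weak solution of \eqref{H} on a finite strip $[0,T)$, with $|u|\le M$. If it satisfies \eqref{entropy}, and \eqref{Op} for some $p<\infty$, then it satisfies the Oleinik condition.
\end{proposition}

\begin{proof}
Let $f_t$ be the image of $\rho_t$ under $x\mapsto(x,u(x,t))$. Let $\Phi(x,\xi,y,\xi',t)$ be smooth, compactly supported in $(x,y,t)\in\R^2\times(0,T)$, and convex in each of $\xi$ and $\xi'$. Let $j\ge0$ be a mollifier with small support. We apply \eqref{entropy} to $\Phi\,j(t-t')$ in the variables $(x,t,\xi)$ and integrate with respect to $df(y,t',\xi')$. We then exchange the roles of the two groups of variables and add the results. The derivatives of $j$ cancel, and in the limit $j\to\delta_0$ we obtain
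\begin{equation}\label{two}
\int_0^T\!\!\int\big(\partial_t\Phi+\xi\,\partial_x\Phi+\xi'\partial_y\Phi\big)\,d(f_t\otimes f_t)\,dt\ge0 .
\end{equation}

Put $r:=y-x$ and $v:=\xi'-\xi$. Let $g\ge0$ be smooth and convex, vanishing exactly on $(-\infty,0]$. Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,1]$ and $H=1$ on $[2,\infty)$. Let $\zeta(x,t)\ge0$ be smooth, with bounded support in $\R\times[0,T]$ and $\partial_t\zeta+M|\partial_x\zeta|\le0$. Such a function can be chosen equal to $1$ on any given compact set. Define
$$
\Psi_\eps(t):=\int\zeta(x,t)\,g(tv-r)\,H(r/\eps)\,d(f_t\otimes f_t).
$$
We use in \eqref{two} this integrand multiplied by an arbitrary nonnegative test function of $t$. A cutoff for large $r$ has no effect, because $g(tv-r)=0$ when $r\ge2MT$ and $|v|\le2M$.

The operator in \eqref{two} annihilates $tv-r$. Since $g$ vanishes to infinite order at $0$, we have $g(tv-r)\,v\le Cv_+^p\le C\lambda(t)r$ almost everywhere on $\{r>0\}$. Therefore, in $\mathcal D'(0,T)$,
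$$
\Psi_\eps'\le\int\zeta\,g(tv-r)\,\frac v\eps\,H'(r/\eps)\,d(f_t\otimes f_t)
\le C\lambda(t)\int_{\{\eps\le r\le2\eps\}}\zeta\,d(\rho_t\otimes\rho_t).
$$
The right-hand side tends to $0$ in $L^1_{\loc}$ by dominated convergence. Hence
$$
\Psi(t):=\int_{\{r>0\}}\zeta\,g(tv-r)\,d(f_t\otimes f_t)
$$
is essentially nonincreasing. Since $0\le\Psi(t)\le Cg(2Mt)$, it vanishes almost everywhere.

Thus, for almost every $t$, we have $x-tu(x,t)\le y-tu(y,t)$ for $\rho_t\otimes\rho_t$-almost every pair $x<y$. Averaging over small intervals gives the same inequality for every pair of $\rho_t$-Lebesgue points $x<y$ of $u(\cdot,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
For (i), Theorem~\ref{known}(i) and Lemma~\ref{reduction} reduce the assertion to \eqref{H} with $p=3$. It then follows from Propositions~\ref{sign} and~\ref{doubling}, applied on every smaller finite strip. By (i) and Lemma~\ref{reduction}, the weak solutions described in (ii) are exactly the entropy solutions, and Theorem~\ref{known}(ii) applies.
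\end{proof}

\section{Nonuniqueness above the critical exponent}\label{nonuniq}

This section is devoted to the following result for the homogeneous system.

\begin{theorem}\label{explosion}
Let $p>3$ and $0<s<s'$. There is a weak solution of \eqref{H} on $[0,\infty)$ that satisfies \eqref{Op}, with $|u|\le2$, such that $(\rho_t,u)=(\delta_0,0)$ for $t\le s$ and $\rho_t\ne\delta_0$ for $t>s'$.
\end{theorem}

\subsection{Particle flows}

A \emph{particle flow} consists of finitely many point masses of total mass $1$, whose velocities change only at finitely many times. Particles that meet merge into one. In addition, a particle may split into finitely many pieces with distinct velocities. Both operations conserve mass and momentum, and at any given time mergers are performed first. Every particle flow is a weak solution of \eqref{H}, and it can always be continued without further splittings.

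We label the mass from left to right by $\ell\in(0,1)$. The position is $Y(\ell,t)$, the velocity $V(\ell,t)$ is right-continuous in $t$, and $Q(\ell,t):=\int_0^\ell V(\cdot,t)$. Each particle occupies an open interval of labels, and we call the endpoints of these intervals \emph{cuts}. For $\delta>0$, let $L(t,\delta)$ be the least $L\ge0$ such that
$$
V(\ell',t)-V(\ell,t)\le\delta+L\,\big(Y(\ell',t)-Y(\ell,t)\big)\qquad\text{for }\ell<\ell' .
$$

\begin{lemma}\label{flows}
Every particle flow has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $Q$ is nonincreasing in $t$, and it is affine in $\ell$ between consecutive cuts.
\item Let $\ell$ be a cut at time $t$ that is not interior to any particle splitting during $(s,t]$. Then $\ell$ is a cut throughout $[s,t]$, and $Q(\ell,t)=Q(\ell,s)$.
\item Suppose that no splitting occurs in $(s,t]$. On each particle at time $t$, the value of $Y-(t-s)V$ is the mean of $Y(\cdot,s)$ over its labels. Moreover, $L(t,\delta)\le1/(t-s)$, and $L(s,\delta)\le1/h$ implies $L(t,\delta)\le1/(h+t-s)$.
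\end{enumerate}
\end{lemma}

\begin{proof}
A merger replaces a concave part of the graph of $Q$ by its chord, and a splitting replaces a chord by a convex arc. Neither changes $Q$ outside the interior of the interval involved, and only splittings create cuts. This gives (i) and (ii).

For fixed $h\ge0$, the quantity $Z:=Y-(t-s+h)V$ is constant in free motion and is averaged in a merger. With $h=0$ this gives the first assertion of (iii), and the monotonicity of $Z$ gives the second. If $L(s,\delta)\le1/h$, then $Z(\ell')-Z(\ell)\ge-\delta h$ for $\ell<\ell'$ at time $s$. Averaging preserves this inequality, which gives the third.
\end{proof}

The construction splits many particles simultaneously, in the presence of fragments left by earlier steps. The next definition describes the situations in which this can be done.

\begin{definition}\label{configuration}
Let $0<\eps\le1/64$. An \emph{$\eps$-configuration at time $s$} is a particle flow on $(-\infty,s]$, with no splitting in $(s-\eps,s]$ and $|V(\cdot,s)|\le1/\eps$, together with some distinct \emph{marked} particles at time $s$. The marked particle $i$ has label interval $I_i$, mass $m_i\ge\eps$, position $x_i$, and velocity $u_i$, and it satisfies
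\begin{equation}\label{isolation}
\int_{\{Y(\ell,s)\ne x_i\}}|Y(\ell,s)-x_i|^{-1/2}\,d\ell\le1/\eps .
\end{equation}
We put $\theta:=\eps^{20}$ and $Q^0:=Q(\cdot,s)$. A continuation may begin with splittings at time $s$, and $Q^0$ always refers to the state before them. A splitting at $(x,t)$ is \emph{$\beta$-close} to the marked particle $i$ if $|x-x_i-(t-s)u_i|\le2\beta(t-s)$ and the velocities of all its pieces are within $2\beta$ of $u_i$.
\end{definition}

\begin{lemma}\label{environment}
Let an $\eps$-configuration be continued up to a time $t=s+\tau\le s+\theta$. Suppose that each new splitting is $\beta$-close to some marked particle, where $\beta\le1$.
\begin{enumerate}[label=(\roman*)]
\item $L(t,\delta)\le1/\theta$ for every $\delta\ge12\beta$.
\item There are disjoint intervals $I_i^*\supset I_i$, bounded by cuts at time $t$, such that $|I_i^*\setminus I_i|\le\eps^{-3}\tau^{1/2}$. If $\ell$ is an endpoint of some $I_i$, or a cut at time $t$ that lies in no $I_i$, then $Q(\ell,t)\ge Q^0(\ell)-\eps^{-3}\tau^{1/2}$.
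\end{enumerate}
\end{lemma}

\begin{proof}
All speeds in the continuation are at most $M:=2/\eps$. By \eqref{isolation}, the points $x_i$ are at least $\eps^4$ apart.

(i) Put $Z:=Y-(t-s+\theta)V$. Before the new splittings, $Z$ is nondecreasing in $\ell$, by Lemma~\ref{flows}(iii). Let $J_i$ be the closed interval with center $x_i-\theta u_i$ and radius $6\beta\theta$. These intervals are disjoint. In a splitting that is $\beta$-close to the particle $i$, the values of $Z$ before and after the splitting all belong to $J_i$.

Let $\pi$ be a primitive of the characteristic function of $\R\setminus\bigcup J_i$. Splittings and free motion do not change $\pi(Z)$. In a merger, the new value of $\pi(Z)$ lies between the extreme old values. Hence $\pi(Z)$ remains nondecreasing in $\ell$. It follows that $Z(\ell')-Z(\ell)\ge-12\beta\theta$ for $\ell<\ell'$, which proves (i).

(ii) Let $I_i^*$ be the open interval of labels located within distance $M\tau$ of $x_i$ at time $t$. These intervals are disjoint, and $I_i^*$ contains $I_i$ and the labels of every splitting close to $i$. By Lemma~\ref{flows}(ii), $Q(\cdot,t)=Q^0$ at all cuts outside $\bigcup I_i^*$, including the endpoints of these intervals. The labels in $I_i^*$ were within distance $2M\tau$ of $x_i$ at time $s$, so \eqref{isolation} gives $|I_i^*\setminus I_i|\le2\eps^{-3/2}\tau^{1/2}$. Since $Q(\cdot,t)-Q^0$ is $2M$-Lipschitz, (ii) follows.
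\end{proof}

For $b\in[0,1]$, let $\Theta_b(y):=\max\{-(1-b)y,\,-b(1-y)\}$ on $[0,1]$, extended by zero. Let $\iota_i$ be the increasing affine map of $\R$ that sends $(0,1)$ onto $I_i$. If the marked particle $i$ splits into the mass fractions $b_i$ and $1-b_i$, with relative velocity $a_i$, then $Q$ changes by $a_im_i\,\Theta_{b_i}\circ\iota_i^{-1}$. The next proposition imitates this operation with control of $L$.

\begin{proposition}[Gradual splitting]\label{splitting}
Let $\gamma>2$. There are $\eta\in(0,1/5)$, $\eps_*>0$, and $\Lambda<\infty$ with the following property. Consider an $\eps$-configuration at time $s$ with $\eps\le\eps_*$. Let $\delta_*>0$, $a\le1$, $a_i\in[\eps,a]$, and $b_i\in[1/4,3/4]$, and put $E:=\sum_ia_im_i\,\Theta_{b_i}\circ\iota_i^{-1}$. Then the flow has a continuation up to time $s+\theta$ such that:
\begin{enumerate}[label=(\alph*)]
\item Each new splitting is $a_i$-close to the marked particle $i$, for some $i$.
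\item At every cut at time $s+\theta$, we have $Q(\cdot,s+\theta)\ge Q^0+(1+\eta)E-\eps$. At every point $\iota_i(b_i)$, we have $Q(\cdot,s+\theta)\le Q^0+(1-\eta)E$.
\item For every $\delta\ge12\delta_*$,
$$
L(s+\theta,\delta)\le\frac2\theta,\qquad\int_s^{s+\theta}L(t,\delta)\,dt\le1+\Lambda\Big(\frac a\delta\Big)^\gamma\log\frac1\eps .
$$
\end{enumerate}
\end{proposition}

The essential point is that the constants do not depend on $\delta_*$.

\subsection{Profiles and polygons}

The constants are chosen in the following order. We first fix a small absolute constant $\kappa$ and put $\eta:=\kappa/8$. We then choose $\Delta>0$ small in terms of $\kappa$ and $\gamma$, and finally $\eps_*$ small and $\Lambda$ large in terms of these. Constants implied by $O(\cdot)$ are absolute, and in particular independent of $\kappa$. The constants $c,C>0$ may depend on $\kappa$ but not on $\Delta$. The symbol $o(1)$ refers to $\Delta\to0$, uniformly in $b$ and in all indices.

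For $b\in[1/4,3/4]$, let $g_b$ be the probability density on $[0,1]$ proportional to $z(1-z)e^{-n(z-b)^2}$, and put
$$
P(y):=\int_0^1\Theta_z(y)\,g_b(z)\,dz .
$$
Then $P''=g_b$, $P(0)=P(1)=0$, and $|P'|\le1$. By Jensen's inequality, $P\ge\Theta_{\bar b}$, where $\bar b$ is the mean of $g_b$. As $n\to\infty$, the density $g_b$ concentrates at $b$, uniformly in $b$. We may therefore fix $n$ so that
\begin{equation}\label{profile}
P\ge(1+\tfrac\eta2)\Theta_b\quad\text{on }[0,1],\qquad P(b)\le(1-\tfrac\eta2)\Theta_b(b).
\end{equation}
Both $P$ and $P''$ have simple zeros at $0$ and $1$. Hence $\omega:=(P''/|P|)^{1/2}$ is a positive continuous function of $(y,b)\in[0,1]\times[1/4,3/4]$.

Let $J:=\lfloor\Delta^{-1}\int_0^1\omega\rfloor$, and let $0=y_0<\dots<y_J=1$ divide $\int_0^1\omega$ into equal parts. For $0\le j\le J$ and $k\in\mathbb Z$, put
$$
h_j:=\frac{\Delta}{\omega(y_j)},\qquad e_j:=\Delta^2|P(y_j)|,\qquad v_k:=(1+\Delta^2)^k .
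$$
We say that $j$ is \emph{$k$-active} if $0<j<J$ and $j\equiv k$ modulo $2$. Let $\Pi_k$ be the convex polygon that interpolates $v_kP$ at $0$, at $1$, and at the $k$-active nodes $y_j$. Let $\Sigma_k$ be affine on each $[y_j,y_{j+1}]$, equal to $\Pi_{k-1}-\Pi_k$ at the $(k-1)$-active nodes, and zero at all other nodes.

\begin{lemma}\label{polygons}
For small $\Delta$ and $0<j<J$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The numbers $|y_{j\pm1}-y_j|$ and $h_{j\pm1}$ are $(1+o(1))h_j$. Moreover, $e_{j\pm1}\le3e_j$ and $c\Delta^3\le e_j\le\Delta^2$.
\item $(\Pi_{k-1}-\Pi_k)(y_j)$ equals $(\frac32+o(1))v_ke_j$ if $j$ is $k$-active, and $(\frac12+o(1))v_ke_j$ otherwise. Consequently, on $[0,1]$,
\begin{equation}\label{drop}
0\le\Sigma_k\le\Pi_{k-1}-\Pi_k,\qquad\tfrac13\Delta^2|\Pi_k|\le\Pi_{k-1}-\Pi_k\le2\Delta^2|\Pi_k| .
\end{equation}
\item At a $k$-active node $y_j$, the slope of $\Pi_k$ increases by at least $v_ke_j/(2h_j)$.
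\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the uniform continuity of $\omega$ and the concavity of $|P|$, which has simple zeros at the endpoints.

The distance from $P(y_j)$ to the chord over $[y_{j-1},y_{j+1}]$ is the integral of $P''=\omega^2|P|$ against a tent function. This function has mass $(\frac12+o(1))h_j^2$ and barycenter $y_j+o(\Delta)$. Since $|P(y_j)|\ge c\Delta$, the distance is $(\frac12+o(1))e_j$, also near the endpoints. Together with $v_k-v_{k-1}=\Delta^2v_{k-1}$, this gives the nodal values in (ii), and \eqref{drop} follows by linear interpolation. It also shows that the interpolant of $v_kP$ at all the nodes has a slope jump $(1+o(1))v_ke_j/h_j$ at $y_j$. By convexity, the jump of $\Pi_k$ at a $k$-active node is at least as large.
\end{proof}

Thus $\Pi_k$ is obtained from $\Pi_{k-1}$ by splitting the edges at the $k$-active nodes and taking the lower convex hull. The old vertices lie above this hull by the margin $\Sigma_k$, so they disappear in collisions. This margin prevents errors from accumulating.

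\subsection{The recursive construction}

\begin{proof}[Proof of Proposition~\ref{splitting}]
We fix $\delta_*$ and argue by induction on the least integer $n\ge0$ such that $a\le2^n\delta_*$. If $a\le\delta_*$, we split the marked particles at time $s$ so that $Q=Q^0+E$, and continue without splittings. Then (a) is clear, (b) follows from Lemma~\ref{flows}(i) and (ii), and (c) follows from Lemma~\ref{environment}(i). From now on $a>\delta_*$, and we may use the proposition for all configurations with amplitude bound at most $a/2$.

\medskip\noindent\textit{Step 1. Scales and invariants.}
Put $R:=\Delta^{-3}$ and, for $k\le1$,
$$
\tau_k:=\tfrac13\theta R^{k-1},\qquad\eps_k:=\tau_k^2,\qquad\theta_k:=\eps_k^{20},\qquad\zeta_k:=\eps^{-6}\tau_k^{1/2}.
$$
For small $\Delta$ and $\eps_*$,
\begin{equation}\label{scales}
\begin{gathered}
\tau_k\le\eps^{20}v_k^2,\qquad\zeta_k\le\eps^4v_k,\\
\eps^{-5}(3\tau_k)^{1/2}\le\zeta_{k-1},\qquad4\zeta_{k-1}+\eps^{-2}\eps_k\le\zeta_k .
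\end{gathered}
\end{equation}
In particular, we may assume that $\zeta_k\le\kappa v_ke_j$ and $\zeta_k\le\kappa h_j$ for $0<j<J$.

For each marked particle $i$, we use the polygons associated with $b=b_i$ and the normalized label $y=\iota_i^{-1}(\ell)$. We omit the index $i$ from the polygons and from the functions
$$
\widehat Q(y,t):=\frac{Q(\iota_i(y),t)-Q^0(\iota_i(y))}{a_im_i},\qquad\overline Q(y,t):=\frac1{t-s}\int_s^t\widehat Q(y,t')\,dt',\qquad y\in[0,1].
$$
Their slopes are
\begin{equation}\label{slopes}
\partial_y\widehat Q=\frac{V-u_i}{a_i},\qquad\partial_y\overline Q=\frac{Y-x_i-(t-s)u_i}{a_i(t-s)} .
\end{equation}
Hence $\overline Q$ is convex in $y$. By Lemma~\ref{flows}(i), $\widehat Q\le\overline Q\le0$.

Choose $N\ge2$ with $av_{1-N}\le\delta_*$. We perform rounds $k=-N,\dots,0$, simultaneously for all marked particles. Round $k$ ends at a time $t_k'\le s+3\tau_k$, at which the following hold.
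\begin{enumerate}
\item[$(A_k)$] Each new splitting so far is $a_iv_k$-close to the marked particle $i$, for some $i$.
\item[$(B_k)$] For each $i$, we have $\widehat Q\ge(1+\kappa\Delta^2)\Pi_k+\frac12\Sigma_k-\zeta_k$ at all cuts in $[0,1]$, and $\widehat Q\le(1-\frac\kappa2\Delta^2)\Pi_k$ at the $k$-active nodes.
\end{enumerate}
Round $-N$ takes place at $t_{-N}'=s$. It splits each marked particle so that $\widehat Q=\Pi_{-N}$. Both properties then hold.

\medskip\noindent\textit{Step 2. The flow between two rounds.}
Let $-N<k\le1$, assume $(A_{k-1})$ and $(B_{k-1})$, and continue from $t_{k-1}'$ without splittings. We claim that, for $t\in[s+\tau_k,s+3\tau_k]$,
\begin{equation}\label{sandwich}
(1+\kappa\Delta^2)\Pi_{k-1}-\zeta_{k-1}\le\widehat Q\le\overline Q\le(1-\kappa\Delta^2)\Pi_{k-1}\qquad\text{on }[0,1].
\end{equation}
By Lemma~\ref{flows}(ii), the lower bound of $(B_{k-1})$ still holds at the cuts at time $t$. At $y=0$ and $y=1$, we have $\widehat Q\ge-\zeta_{k-1}$ by Lemma~\ref{environment}(ii) and \eqref{scales}. Between these points $\widehat Q$ is affine, and the left-hand side of \eqref{sandwich} is convex. This proves the first inequality. At a $(k-1)$-active node, monotonicity in time gives
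$$
\overline Q\le(1-3/R)(1-\tfrac\kappa2\Delta^2)\Pi_{k-1}\le(1-\kappa\Delta^2)\Pi_{k-1}.
$$
Since $\overline Q$ is convex and nonpositive, the last inequality follows.

Now let $k\le0$ and let $j$ be $k$-active. By \eqref{sandwich}, both $\widehat Q$ and $\overline Q$ equal $\Pi_{k-1}+O(\kappa v_ke_j)$ within two cells of $y_j$. Comparison with $(B_{k-1})$ shows that $\Sigma_{k-1}=O(\kappa v_ke_j)$ at every cut in $[y_{j-1},y_{j+1}]$. On this interval $\Sigma_{k-1}$ is a tent of height $(\frac12+o(1))v_ke_j$. Hence all these cuts are within $O(\kappa h_j)$ of $y_{j-1}$ or $y_{j+1}$.

Let $(y_j^-,y_j^+)$ be the normalized label interval of the particle containing $y_j$ at time $t$. We claim that
\begin{equation}\label{ends}
y_j^\pm=y_{j\pm1}+O(\kappa h_j).
\end{equation}
It remains to bound how far this interval extends beyond $y_{j\pm1}$, and we consider the left end. If $j=1$, then $y_1^-\ge-\zeta_{k-1}$ by Lemma~\ref{environment}(ii). If $j>1$ and $d:=\min\{y_{j-1}-y_j^-,h_j/2\}>0$, the second difference of $\widehat Q$ at $y_{j-1}$ with step $d$ vanishes. The same difference of $\Pi_{k-1}$ is therefore $O(\kappa v_ke_j)$, and Lemma~\ref{polygons}(iii) gives $d=O(\kappa h_j)$. This proves \eqref{ends}.

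We call these particles the \emph{children}. They are distinct for distinct $j$, and the children of the particle $i$ lie in $I_i^*$. Their total number is at most $C/(\Delta\eps)$, and each has mass at least $c\Delta\eps\ge\eps_k$. By \eqref{slopes}, \eqref{sandwich}, and $|P'|\le1$, the position $x'$ and the velocity $u'$ of a child of $i$ satisfy
\begin{equation}\label{child}
|u'-u_i|\le\tfrac32a_iv_k,\qquad|x'-x_i-(t-s)u_i|\le\tfrac32a_iv_k(t-s).
\end{equation}

\medskip\noindent\textit{Step 3. The starting time of round $k$.}
For $k=1-N$, put $t_k:=s+\tau_k$. For $2-N\le k\le0$, we find a time $t_k$ in the window $[s+\tau_k,s+2\tau_k]$ at which all children satisfy \eqref{isolation} with $\eps_k$ in place of $\eps$.

A $k$-active node $y_j$ is a vertex of $\Pi_{k-2}$. By \eqref{sandwich} for the preceding round and Lemma~\ref{polygons}(iii), the second difference of $\overline Q(\cdot,t_{k-1})$ at $y_j$ with step $h_j/2$ is at least $v_ke_j/8$. By \eqref{slopes}, the mean positions at time $t_{k-1}$ of the normalized label intervals $(y_j-h_j/2,y_j)$ and $(y_j,y_j+h_j/2)$ differ by at least $c\Delta^2\eps v_k\tau_{k-1}$. Round $k-1$ lasts at most $\theta_{k-1}$, and the speeds are at most $2/\eps$. Hence, by \eqref{scales}, these means still differ by at least $10\tau_k^2$ at time $t':=t'_{k-1}$.

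At any time $t$ in the window, each of the two intervals forms at least one fifth of the child containing $y_j$. The mean of $Y(\cdot,t')$ over this child is thus at distance at least $2\tau_k^2$ from its infimum and from its supremum over the child. Fix $\ell\in(0,1)$ and put $r(t):=|Y(\ell,t)-Y(\iota_i(y_j),t)|$. By Lemma~\ref{flows}(iii),
$$
r(t)-(t-t')\,r'(t)\ge2\tau_k^2\qquad\text{whenever }r(t)>0,
$$
where $r'$ is the right derivative. Therefore $r'\le-\tau_k/2$ while $0<r\le\tau_k^2$. Once $r$ vanishes, it remains zero. It follows that
$$
\int_{s+\tau_k}^{s+2\tau_k}\mathbf 1_{\{r>0\}}r^{-1/2}\,dt\le1+\frac2{\tau_k}\int_0^{\tau_k^2}r^{-1/2}\,dr=5 .
$$
We integrate in $\ell$ and sum over the children. At some time $t_k$ in the window, the sum of their integrals \eqref{isolation} is at most $C/(\Delta\eps\tau_k)\le1/\eps_k$. With the children as marked particles, the flow up to $t_k$ is then an $\eps_k$-configuration.

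\medskip\noindent\textit{Step 4. Round $k$.}
Let $1-N\le k\le0$. Unless another time is indicated, all quantities in this step refer to time $t_k$, before any splitting. For the child containing $y_j$, put
$$
b':=\frac{y_j-y_j^-}{y_j^+-y_j^-},\qquad a':=a_i\,\frac{\widehat Q(y_j)-\Pi_k(y_j)}{b'(1-b')(y_j^+-y_j^-)} .
$$
By \eqref{ends}, $b'\in[1/4,3/4]$. By \eqref{sandwich} and Lemma~\ref{polygons}(ii),
\begin{equation}\label{depth}
v_ke_j\le\widehat Q(y_j)-\Pi_k(y_j)\le2v_ke_j=2\Delta^2|\Pi_k(y_j)| .
\end{equation}
Consequently,
\begin{equation}\label{amplitude}
\eps_k\le c\Delta^2a_iv_k\le a'\le C_*\Delta\,a_iv_k\le\tfrac14a_iv_k,
\end{equation}
where $C_*$ does not depend on $\Delta$.

Let $\widetilde Q$ be the function that $\widehat Q$ would become if all children split at once with these parameters. Then $\widetilde Q=\Pi_k$ at the $k$-active nodes. We claim that
\begin{equation}\label{ideal}
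\widetilde Q\ge\Pi_k+\tfrac12\Sigma_k-2\zeta_{k-1}\qquad\text{on }[0,1].
\end{equation}
By \eqref{drop} and \eqref{sandwich}, $\widehat Q$ satisfies this inequality everywhere. Hence $\widetilde Q$ satisfies it outside the children and at their endpoints. Inside a child both sides are piecewise affine, so it suffices to check those of the nodes $y_{j-1},y_j,y_{j+1}$ that lie in the child. The inequality is clear at $y_j$.

Suppose that $y_{j-1}$ lies in the child and $j>1$. By \eqref{ends} and \eqref{depth}, $\widetilde Q=\Pi_{k-1}+O(\kappa v_ke_j)$ at this node. This suffices, because $\Pi_{k-1}-\Pi_k-\frac12\Sigma_k=(\frac14+o(1))v_ke_{j-1}$ there. If $j=1$, then $y_1^-\ge-\zeta_{k-1}$ and $a'\le a_i$ give $\widetilde Q(0)\ge-2\zeta_{k-1}$. The right end is treated in the same way, and \eqref{ideal} follows. Combining it with \eqref{drop} and \eqref{sandwich}, we also obtain
\begin{equation}\label{size}
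0\le\widehat Q-\widetilde Q\le3\Delta^2|\Pi_k|+2\zeta_{k-1}.
\end{equation}

For $k=1-N$, we perform these splittings at once and put $t_k':=t_k$. For $k\ge2-N$, we apply the induction hypothesis to the $\eps_k$-configuration of Step~3, with the parameters $a',b'$ and the amplitude bound $C_*\Delta av_k\le a/2$. We then put $t_k':=t_k+\theta_k$. In both cases, $(A_k)$ follows from \eqref{child}, \eqref{amplitude}, and (a).

By (b), \eqref{ideal}, and \eqref{size}, at every cut in $[0,1]$ at time $t_k'$,
\begin{align*}
\widehat Q(\cdot,t_k')&\ge\widetilde Q-\eta(\widehat Q-\widetilde Q)-\eps^{-2}\eps_k\\
&\ge(1+3\eta\Delta^2)\Pi_k+\tfrac12\Sigma_k-4\zeta_{k-1}-\eps^{-2}\eps_k .
\end{align*}
At the $k$-active nodes, (b) and \eqref{depth} give $\widehat Q(\cdot,t_k')\le(1-2\eta\Delta^2)\Pi_k$. Both bounds also hold for $k=1-N$, where $\widehat Q(\cdot,t_k')=\widetilde Q$. Since $\eta=\kappa/8$, property $(B_k)$ follows from \eqref{scales}.

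\medskip\noindent\textit{Step 5. Proof of (a) and (b).}
After round $0$, we continue without splittings up to $s+\theta=s+3\tau_1$. Property (a) is $(A_0)$. We have $P\le\Pi_0\le P+o(1)$. Hence \eqref{sandwich} with $k=1$ and \eqref{profile} give, at time $s+\theta$,
$$
\widehat Q\ge(1+\eta)\Theta_{b_i}-\eps\quad\text{on }[0,1],\qquad\widehat Q(b_i)\le(1-\eta)\Theta_{b_i}(b_i).
$$
Since $a_im_i\le1$, this proves (b) on each $I_i$. The remaining cuts are covered by Lemma~\ref{environment}(ii).

\medskip\noindent\textit{Step 6. Proof of (c).}
No splitting occurs after $s+3\tau_0\le s+\theta/2$, so $L(s+\theta,\delta)\le2/\theta$. If $\delta\ge12a$, the integral in (c) is at most $1$ by Lemma~\ref{environment}(i). Otherwise, let $k_*$ be the least $k$ with $12av_k>\delta$. Since $\delta\ge12\delta_*$, we have $2-N\le k_*\le0$. By $(A_{k_*-1})$ and Lemma~\ref{environment}(i), the interval $[s,t_{k_*})$ contributes at most $1$.

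For $k\ge k_*$, the induction hypothesis bounds the contribution of $[t_k,t_k']$ by
$$
1+\Lambda(C_*\Delta av_k/\delta)^\gamma\log(1/\eps_k).
$$
It also gives $L(t_k',\delta)\le2/\theta_k$. By Lemma~\ref{flows}(iii), the following interval without splittings contributes at most $\log(1+2/\theta_k)\le21\log(1/\eps_k)$. Since $1\le(12av_k/\delta)^\gamma$ for these $k$, we obtain
$$
\int_s^{s+\theta}L(t,\delta)\,dt\le1+\Big(\frac a\delta\Big)^\gamma\big(\Lambda(C_*\Delta)^\gamma+22\cdot12^\gamma\big)\sum_{k\le0}v_k^\gamma\log\frac1{\eps_k}.
$$
Now $\sum_{k\le0}v_k^\gamma\le2\Delta^{-2}$ and $\log(1/\eps_k)=40\log(1/\eps)+2\log(3R^{1-k})$. The last sum is therefore at most $81\Delta^{-2}\log(1/\eps)$ if $\eps_*$ is small.

Because $\gamma>2$, we can include in the choice of $\Delta$ the requirement $81C_*^\gamma\Delta^{\gamma-2}\le1/2$. Then (c) holds with $\Lambda:=2\cdot81\cdot22\cdot12^\gamma\Delta^{-2}$, and the induction is complete.
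\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{explosion}]
Fix $\gamma\in(2,p-1)$ and $\eps\le\eps_*$ with $s+\theta<s'$. Apply Proposition~\ref{splitting} to a single particle at rest at the origin, with $a=a_1=1$, $b_1=1/2$, and $\delta_*=2^{-n}$. Continue without splittings after $s+\theta$. The resulting flows are at rest before time $s$ and satisfy $|V_n|\le2$. Moreover,
\begin{equation}\label{apart}
Q_n(\tfrac12,t)\le-\tfrac15\qquad\text{for }t\ge s+\theta,
\end{equation}
and, for every finite $T$,
\begin{equation}\label{cost}
\int_0^TL_n(t,\delta)\,dt\le C_T\,\delta^{-\gamma}\qquad\text{for }12\cdot2^{-n}\le\delta\le1 .
\end{equation}

\medskip\noindent\textit{Step 1. Compactness.}
The functions $W_n(\ell,t):=\int_0^\ell Y_n(\cdot,t)$ are locally equi-Lipschitz, convex in $\ell$, and concave in $t$. A subsequence converges locally uniformly to a function $W$ with the same properties. The derivatives $Y_n$ and $Q_n$ then converge almost everywhere. Let $Y$ be the right derivative of $W$ in $\ell$.

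Using $|z|=2z_+-z$ and $|Y_n|\le2T$, we find for $t\le T$ that
$$
\int_0^{1-h}|V_n(\ell+h,t)-V_n(\ell,t)|\,d\ell\le2\delta+8ThL_n(t,\delta)+4h .
$$
By \eqref{cost}, the $L^1$ distance between $V_n$ and its average $(Q_n(\ell+h,t)-Q_n(\ell,t))/h$ is at most $2T\delta+C_{T,\delta}h$ for large $n$. For fixed $h$ these averages converge. Hence $V_n$ converges in $L^1((0,1)\times(0,T))$ to $V=\partial_tY$, for every $T$. Passing to a subsequence, we may assume convergence almost everywhere.

\medskip\noindent\textit{Step 2. The limit is a weak solution.}
Suppose that $\ell<\ell'$, that $Y(\ell,t)=Y(\ell',t)$, and that both trajectories are differentiable at $t$. Their nonnegative difference has a minimum at $t$, so their velocities agree. Thus, for almost every $t$, $V(\cdot,t)$ is essentially constant on each level interval of $Y(\cdot,t)$.

Define $\rho_t:=Y(\cdot,t)_\#d\ell$ and $u(\cdot,t)\rho_t:=Y(\cdot,t)_\#(V\,d\ell)$. Then $V=u(Y,t)$ almost everywhere, and the strong convergence allows us to pass to the limit in \eqref{H}. The density is weak-$*$ continuous because $Y$ is Lipschitz in $t$. By the momentum equation, $u\rho_t$ agrees for almost every $t$ with a weak-$*$ continuous family. By continuity, this family is bounded in absolute value by $2\rho_t$ at every time. Redefining $u$ on a null set of times gives a weak solution.

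It is at rest up to time $s$. By \eqref{apart}, $W(\frac12,t)<0$ for $t>s+\theta$, so $\rho_t\ne\delta_0$ at those times.

\medskip\noindent\textit{Step 3. The one-sided condition.}
Put $L_j(t):=\liminf_nL_n(t,2^{-j})$ and
$$
\lambda(t):=2\cdot4^{p-1}\sum_{j\ge0}2^{-j(p-1)}L_j(t).
$$
By Fatou's lemma, \eqref{cost}, and $\gamma<p-1$, the function $\lambda$ is integrable on every $(0,T)$. For almost every $t$ and all $\ell<\ell'$ outside a null set, the increments $v:=V(\ell',t)-V(\ell,t)$ and $r:=Y(\ell',t)-Y(\ell,t)$ satisfy $v\le2^{-j}+L_j(t)r$ for every $j$. If $0<v\le4$, choose $j\ge0$ with $v/4\le2^{-j}\le v/2$. Then $v\le2L_j(t)r$, and hence $v^p\le\lambda(t)r$. This is \eqref{Op}.
\end{proof}

\section{Examples}\label{examples}

We finally return to \eqref{NA}. By Theorem~\ref{known}(i) and Lemma~\ref{reduction}, it suffices to give the examples for \eqref{H} on the interval $[0,A(T))$, which may be bounded.

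\subsection{Disintegration of a point mass}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Take the solution of Theorem~\ref{explosion} with $0<s<s'<A(T)$. It satisfies the energy condition, since it is at rest near $t=0$. Delaying it by any amount smaller than $A(T)-s'$ gives another solution with the same data and properties. These solutions are distinct on $[0,A(T))$, because they leave the state $\delta_0$ at different times.

For smooth data, fix $t_*\in(0,s)$. Let $\rho_0\in C_c^\infty(\R)$ be an even probability density, and let $u_0\in C_c^\infty(\R)$ equal $-x/t_*$ on its support. The free flow $x\mapsto(1-t/t_*)x$ is a weak solution on $[0,t_*)$ that satisfies the energy condition. Its velocity is bounded and decreasing in $x$ on the support of the density. As $t\to t_*$, its density tends to $\delta_0$ and its momentum tends to zero. It can therefore be continued from $t_*$ by any of the solutions above.
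\end{proof}

\subsection{Independent exponents in space and time}

\begin{proof}[Proof of Corollary~\ref{mixed}]
On a strip where $|u|\le M$, the entropy solution of \eqref{H} satisfies \eqref{Hq} with $K(t)=(2M)^{1-\beta}t^{-\beta}$. If $q\beta\ge1$, the hypothesis gives $\beta\ge1/3$. Then \eqref{Hq} implies \eqref{Op} with $p=1/\beta\le3$ and $\lambda=K_+^{1/\beta}$, and Theorem~\ref{main}(ii) gives uniqueness.

If $q\beta<1$, let a unit mass at rest split at a time $s\in(0,A(T))$ into two halves with velocities $\pm1$. This weak solution satisfies the energy condition. It satisfies \eqref{Hq} with $K(t)=2^{1-\beta}(t-s)^{-\beta}\mathbf 1_{\{t>s\}}\in L^q_{\loc}$, and it differs from the solution at rest.
\end{proof}

\end{document}
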